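\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\algA}{\mathbf{A}}
\newcommand{\algN}{\mathbf{N}}
\newcommand{\algD}{\mathbf{D}}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\esat}{e_{\mathrm{sat}}}
\newcommand{\eeqv}{e_{\mathrm{eqv}}}
\DeclareMathOperator{\CSAT}{\mathsf{CSAT}}
\DeclareMathOperator{\CEQV}{\mathsf{CEQV}}
\DeclareMathOperator{\PolSAT}{\mathsf{PolSAT}}
\DeclareMathOperator{\PolEQV}{\mathsf{PolEQV}}

\title[CSAT and CEQV beyond the Fitting length]{CSAT and CEQV for nilpotent Mal'tsev algebras:\\ lower bounds beyond the Fitting length}
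\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the exponential time hypothesis, satisfiability and equivalence of circuits over a finite nilpotent Mal'tsev algebra of Fitting length $k$ cannot be decided in time $2^{o((\log n)^{k-1})}$. Up to factors $\log\log n$, we replace $k-1$ by exponents that are never smaller, and that are unbounded for every fixed $k\geq 3$. The new bounds also hold for equations between polynomials, and for finite solvable groups. If the algebra has a unique maximal congruence, then the exponent for satisfiability is at least $\sum_p l_p-1$, where $l_p$ is the $p$-length. There is a similar formula if the congruence lattice is distributive. For nilpotent algebras in these two classes we obtain, under conjectures in circuit complexity, a classification of the tractable satisfiability problems, and the exact exponent in Fitting length $2$.
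\end{abstract}

\maketitle

\section{Introduction}

Let $\algA$ be a finite algebra. Given two circuits over $\algA$, the problem $\CSAT(\algA)$ asks whether they agree on some input, and $\CEQV(\algA)$ asks whether they agree on all inputs. If the input consists of two polynomials, written out as terms, the problems are called $\PolSAT(\algA)$ and $\PolEQV(\algA)$. Every lower bound for polynomials is also one for circuits. The study of $\PolSAT$ for groups goes back to Goldmann and Russell \cite{GR}, and the circuit versions were introduced by Idziak and Krzaczkowski \cite{IK}.

For Mal'tsev algebras, both circuit problems are in P in the supernilpotent case \cite{AM,IK}, and they are NP-complete and coNP-complete, respectively, in the non-nilpotent case \cite{IK,IKK-Maltsev}. The nilpotent algebras in between admit quasipolynomial algorithms \cite{Kom-CC}, provided that a conjecture of Barrington, Straubing and Th\'erien \cite{BST} is true. Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK-intermediate} proved quasipolynomial lower bounds for a family of such algebras $\algD[p_1,\ldots,p_k]$, assuming the exponential time hypothesis (ETH). Kompatscher extended them to all nilpotent Mal'tsev algebras.

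\begin{theorem}[\cite{Kom}] \label{thm:old}
Assume ETH, and let $\algA$ be a finite nilpotent Mal'tsev algebra of Fitting length $k\geq 2$. Then neither $\CSAT(\algA)$ nor $\CEQV(\algA)$ can be solved in time $2^{o((\log n)^{k-1})}$.
\end{theorem}

Such bounds also hold for polynomials \cite{IKK-Maltsev} and for solvable groups \cite{IKKW}. The exponent $k-1$ is optimal for $\algD[p_1,\ldots,p_k]$, if one believes the randomized ETH and the strong exponential size hypothesis of \cite{IKK-intermediate}. So an improvement should involve finer invariants than the Fitting length.

Some examples show that there is room for one. Building on Barrington, Beigel and Rudich \cite{BBR}, it was shown in \cite{IKK-modular} (see also \cite{CW}) that modular circuits for conjunctions shrink when several primes are available on one level. This gave superpolynomial bounds for certain dihedral groups and nilpotent algebras of Fitting length $2$, and further groups were treated in \cite{IKKW-groups}. Conditional classifications of the tractable cases of $\CEQV$ and of program satisfiability appear in \cite{IKK-NUDFA}. They do not cover $\CSAT$. To our knowledge, $k-1$ has remained the best exponent that is available for all algebras.

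In Definition \ref{def:exponents} we introduce two integers $\esat(\algA)$ and $\eeqv(\algA)$. They can be computed from $\algA$, and they combine many chains of congruences, where the Fitting length measures only the longest one. Our main result is the following.

\begin{theorem} \label{thm:main}
Let $\algA$ be a finite nilpotent Mal'tsev algebra or a finite solvable group, of Fitting length $k\geq 2$. Then $\esat(\algA)\geq\eeqv(\algA)\geq k-1$. If ETH holds and $e=\esat(\algA)\geq 2$, then neither $\PolSAT(\algA)$ nor $\CSAT(\algA)$ can be solved in time
\begin{equation} \label{eq:bound}
2^{o\left((\log n)^{e}/(\log\log n)^{e-1}\right)}.
\end{equation}
The same is true for $\PolEQV(\algA)$ and $\CEQV(\algA)$ with $e=\eeqv(\algA)\geq 2$.
\end{theorem}

This is stronger than Theorem \ref{thm:old} whenever $e\geq k$. (For $e=k-1$ the older bound is sharper by the factors $\log\log n$.) For every $k\geq 3$ and $r\geq 1$, Example \ref{ex:chains} gives an algebra of Fitting length $k$ with $\eeqv\geq r(k-2)+1$.

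The exponent $\esat$ can often be estimated by classical invariants. As for groups, the \emph{$p$-length} $l_p(\beta)$ of a congruence $\beta$ is the least number of steps of $p$-power index in a chain of congruences from $\mathbf 0_A$ to $\beta$ in which every index is a power of $p$ or prime to $p$. Let $h(\beta)$ be the least length of a chain from $\mathbf 0_A$ to $\beta$ in which every index is a prime power. With $\beta$ ranging over the join-irreducible congruences, put
$$\tau(\algA)=\max_\beta\sum_p l_p(\beta),\qquad h(\algA)=\max_\beta h(\beta).$$
Clearly $\tau(\algA)\leq h(\algA)$.

\begin{theorem} \label{thm:plength}
Let $\algA$ be as in Theorem \ref{thm:main}. If $\algA$ has a unique maximal congruence or a distributive congruence lattice, then $\esat(\algA)\geq\tau(\algA)-1$. In particular, $\esat(G)\geq\sum_p l_p(G)-1$ for a solvable group $G$ with a unique maximal normal subgroup.
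\end{theorem}

For upper bounds, and only there, we use a conjecture. An \emph{$h$-layered circuit} with parameters $d,p_1,\ldots,p_h$ is a Boolean circuit with $h$ layers. A gate in layer $i$ tests whether a polynomial over $\Z_{p_i}$ of degree at most $d$, in the inputs and the gates of earlier layers, is non-zero.

\begin{conjecture} \label{conj}
For fixed $h\geq 2$, $d\geq 1$ and primes $p_1,\ldots,p_h$, an $h$-layered circuit for the conjunction of $n$ variables has size $2^{\Omega(n^{1/(h-1)})}$.
\end{conjecture}

This is the strong exponential size hypothesis of \cite{IKK-intermediate}, strengthened to gates of bounded degree. The case $h=2$ follows from the constant degree hypothesis (CDH) of \cite{BST}, according to which $\mathsf{MOD}_q\circ\mathsf{MOD}_p\circ\mathsf{AND}_d$ circuits for conjunctions have exponential size.

\begin{corollary} \label{cor:main}
Let $\algA$ be a finite nilpotent Mal'tsev algebra with a unique maximal congruence or a distributive congruence lattice. Assume the randomized ETH.
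\begin{enumerate}
\item Under CDH, $\CSAT(\algA)$ is in RP if and only if $\tau(\algA)\leq 2$.
\item Let $\tau(\algA)=h(\algA)=e+1\geq 3$. Under Conjecture \ref{conj}, $\CSAT(\algA)$ can be solved in randomized time $2^{O((\log n)^e)}$, but not in randomized time \eqref{eq:bound}.
\end{enumerate}
The equality $\tau(\algA)=h(\algA)$ holds if $\algA$ has Fitting length $2$, or if $\algA$ has a Sylow tower, i.e.\ a chain from $\mathbf 0_A$ to $\mathbf 1_A$ whose indices are powers of distinct primes.
\end{corollary}

The proof of Theorem \ref{thm:main} is a subexponential reduction from 3-SAT. In \cite{IKK-intermediate,Kom} a chain of congruences evaluates a tree of conjunctions. We use it to run a counter with carries. Different chains then count the violated clauses with different moduli, and the Chinese remainder theorem combines the results, as in \cite{BBR}. To carry this out in an arbitrary algebra, we prove an averaging lemma for maps between nilpotent loops of coprime order. It lets us pass exact Boolean values along every chain of join-irreducible congruences.

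Section \ref{sec:background} contains the background. Sections \ref{sec:sylow} and \ref{sec:averaging} develop the algebraic tools, and Section \ref{sec:words} the counting argument. The exponents are defined and estimated in Section \ref{sec:exponents}. We prove Theorem \ref{thm:main} in Section \ref{sec:proof} and Corollary \ref{cor:main} in Section \ref{sec:upper}. Section \ref{sec:discussion} describes what remains open.

\section{Background} \label{sec:background}

We refer to \cite{FM} for commutator theory. All algebras have finite universe and signature. For a statement $P$, we let $\iv{P}$ be $1$ if $P$ holds and $0$ otherwise; accordingly $\iv{P}\,c$ is $c$ or $0$. By the sparsification lemma \cite{IPZ}, ETH implies that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$. The randomized ETH implies the same for bounded-error algorithms.

\subsection{Loops}
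We write loops additively, although they need not be commutative or associative. Sums are associated to the left unless we say otherwise, and $x/y$ is defined by $(x/y)+y=x$. A \emph{$p$-loop} is a nilpotent loop whose order is a power of the prime $p$. Subloops, quotients and finite powers of $p$-loops are $p$-loops, as one sees from a central series.

\begin{lemma} \label{lem:character}
If $W'$ is a proper subloop of a $p$-loop $W$, then some surjective homomorphism $W\to\Z_p$ vanishes on $W'$.
\end{lemma}

\begin{proof}
Factor out the largest term of a central series modulo which $W'$ is still proper. Then $W=W'+Z$ for a central subloop $Z$. The map $w+z\mapsto z+(Z\cap W')$ is a well-defined homomorphism onto a non-trivial Abelian $p$-group, and it vanishes on $W'$.
\end{proof}

In particular, a $p$-loop generated by one element $a\neq 0$ has a homomorphism to $\Z_p$ with $a\mapsto 1$, and its kernel is the only maximal normal subloop.

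\subsection{Ideals}
Suppose that a finite algebra has a loop operation $+$ with neutral element $0$ among its polynomials. By finiteness the divisions are polynomials too, so $(x/y)+z$ is a Mal'tsev polynomial. An \emph{ideal} is the block of $0$ of a congruence. The other blocks are the cosets $I+y$, so we may identify congruences with ideals. The join of $I$ and $J$ is $I+J$, and $|I+J:I|=|J:I\cap J|$.

Reflexive compatible relations of such an algebra are congruences. Hence a set containing $0$ is an ideal if and only if it is closed under all polynomials $f$ with $f(0,\ldots,0)=0$. In particular, the ideal generated by $a$ consists of the values $g(a)$ of the unary polynomials with $g(0)=0$.

A polynomial is \emph{$0$-absorbing} if it is $0$ whenever one of its arguments is $0$. For $r\geq 2$, the higher commutator $[I_1,\ldots,I_r]$ is the ideal generated by the values of the $r$-ary $0$-absorbing polynomials on $I_1\times\cdots\times I_r$. This is \cite[Lemma 6.9]{AM}, after translating the point of absorption to $0$. We put $[I]=I$, so that the description also holds for $r=1$.

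\medskip
\emph{From now on, $\algA$ is a finite nilpotent Mal'tsev algebra or a finite solvable group.} In the first case we fix $0\in A$ and a Mal'tsev term $m$. Then $x+y=m(x,0,y)$ is a loop operation \cite[Corollary 7.4]{FM}. In the second case $+$ is the group operation.

If $I\prec J$ is a covering pair of ideals, then $J/I$ is an elementary Abelian $p$-group, and $p$ is the \emph{characteristic} of the pair. In the nilpotent case \cite[Proposition 7.1]{FM} identifies $A/I$ with $(J/I)\times(A/J)$ in such a way that every polynomial has the form
\begin{equation} \label{eq:wreath}
f\bigl((z_1,u_1),\ldots,(z_n,u_n)\bigr)=\Bigl(\sum_i r_i(z_i)+\hat f(\bar u),\ f(\bar u)\Bigr),
\end{equation}
with endomorphisms $r_i$ of $J/I$ and a function $\hat f$. In particular, $J/I$ is then central in the loop $A/I$.

Let $F_0=\{0\}$, and let $F_{i+1}$ be the sum of all ideals that contain $F_i$ with prime power index. The \emph{Fitting length} of $\algA$ is the least $k$ with $F_k=A$. For groups this is the usual notion. For nilpotent Mal'tsev algebras it is the one used in \cite{Kom}, because a congruence of such an algebra is supernilpotent if and only if it is a join of congruences with blocks of prime power size \cite[Theorem 4.2]{MS}.

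\subsection{Nodes}
A \emph{node} is a join-irreducible ideal $\gamma$. It has a unique lower cover $\gamma^-$, and its characteristic is that of $\gamma^-\prec\gamma$. For nodes $\beta,\gamma$ we write $\beta\to\gamma$ if $\gamma\subseteq\beta$ and their characteristics differ. This defines an acyclic directed graph.

\begin{lemma} \label{lem:nodes}
For ideals $I,J$, the primes dividing $|I+J:I|$ are exactly the characteristics of the nodes that are contained in $J$ but not in $I$.
\end{lemma}

\begin{proof}
If $\gamma$ is such a node, then $\gamma\cap I\subseteq\gamma^-$. So its characteristic divides $|\gamma:\gamma\cap I|=|I+\gamma:I|$, and hence $|I+J:I|$. Conversely, let $p$ divide $|J:I\cap J|$, and choose $I\cap J\subseteq K\prec K'\subseteq J$ of characteristic $p$. Let $\gamma$ be minimal among the ideals contained in $K'$ but not in $K$. Then $\gamma$ is a node with $\gamma^-=\gamma\cap K$, and $|\gamma:\gamma^-|=|K':K|$.
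\end{proof}

\section{Sylow retracts} \label{sec:sylow}

A nilpotent loop need not have Sylow subloops. We use images of idempotent polynomials instead. This is a standard device of tame congruence theory \cite{HM}, and similar power maps occur in \cite{Kom}. We prove the precise form that we need.

\begin{lemma} \label{lem:sylow}
For every prime $p$ there is a unary polynomial $e_p$ with $e_p\circ e_p=e_p$ and $e_p(0)=0$, whose image $U_p$ has the following properties.
\begin{enumerate}
\item $U_p$ is a $p$-loop with respect to $x\oplus y=e_p(x+y)$.
\item Let $I\prec J$. If this pair has characteristic $p$, then $e_p(z)\equiv z$ modulo $I$ for all $z\in J$. Otherwise $e_p(J)\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\algA$ be a nilpotent Mal'tsev algebra. Choose a positive integer $s\equiv 1\pmod p$ that is divisible by all other primes dividing $|A|$. Let $e_p$ be an idempotent iterate of $x\mapsto x+\cdots+x$, with $s$ summands. Let $I\prec J$, $z\in J$ and $x\in A$. Since $z$ is central modulo $I$, the element $e_p(x+z)$ is congruent modulo $I$ to $e_p(x)+z$ if the characteristic is $p$, and to $e_p(x)$ otherwise. For $x=0$ this is (2).

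Write $U_p/I$ for the image of $(U_p,\oplus)$ in $A/I$. If the characteristic is not $p$, the formula shows that $U_p/I\to U_p/J$ is an isomorphism. If it is $p$, then $U_p/I$ is closed under adding elements $z\in J/I$, and $(x+z)\oplus y=x\oplus(y+z)=(x\oplus y)+z$. So $U_p/I$ is a central extension of $U_p/J$ by $J/I$. Now (1) follows by induction along a maximal chain of ideals.

Next let $\algA$ be a solvable group, and $P$ a Sylow $p$-subgroup. The unary polynomial functions that map $P$ into $P$ form a group $E$ under the pointwise operation. Choose a Sylow $p$-subgroup $S$ of $E$ that contains the constants from $P$. Restriction to $P$ maps $E$ onto a $p$-group, so $S$ has the same image. Hence some $e_p\in S$ is the identity on $P$. For each $x\in A$, the set $\{f(x):f\in S\}$ is a $p$-subgroup containing $P$, and therefore equals $P$. Thus $e_p$ is a retraction onto $U_p=P$. Finally, (2) holds because $P\cap J$ is a Sylow $p$-subgroup of $J$.
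\end{proof}

We fix such polynomials $e_p$. For each node $\gamma$ of characteristic $p$ we also fix an element $a_\gamma\in(U_p\cap\gamma)\setminus\gamma^-$. It generates the ideal $\gamma$.

\begin{corollary} \label{cor:sylow}
\
\begin{enumerate}
\item For ideals $I\subseteq J$, we have $U_p\cap J\subseteq I$ if and only if $p\nmid|J:I|$.
\item Let $q_1,\ldots,q_r$ be distinct primes and $z_i\in U_{q_i}$. If $z_1+\cdots+z_r=0$, then all $z_i$ are $0$.
\item A node $\gamma$ satisfies $\gamma\not\subseteq F_i$ if and only if a path with $i+1$ nodes starts at $\gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Lemma \ref{lem:sylow}(2) to a maximal chain from $I$ to $J$.

(2) Suppose that the ideal $J$ generated by the $z_i$ is non-trivial, and let $I\prec J$. Some $z_i$ lies outside $I$, and by (1) only one does. So the sum lies outside $I$.

(3) The case $i=0$ is trivial. Let $i\geq 1$, let $p$ be the characteristic of $\gamma$, and let $O$ be the largest ideal that contains $F_{i-1}$ with $p$-power index. Then $p\nmid|F_i:O|$. By (1), applied to $a_\gamma$, we have $\gamma\subseteq F_i$ if and only if $\gamma\subseteq O$. By Lemma \ref{lem:nodes} this holds if and only if every $\delta$ with $\gamma\to\delta$ is contained in $F_{i-1}$. Now use induction on $i$.
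\end{proof}

\section{An averaging lemma for clonoids of loops} \label{sec:averaging}

For elementary Abelian groups of coprime order, it is shown in \cite[Section 3]{Kom} that every non-constant map between them generates a two-valued map which detects a hyperplane. The cyclic case is due to Aichinger and Mayr \cite{AMayr}. We need a version for loops, and we need to know which values can be obtained.

\begin{proposition} \label{prop:averaging}
Let $p\neq q$ be primes. Let $\algN$ be an algebra with a polynomial $+$ such that $(N,+)$ is a $p$-loop, and let $V$ be a $q$-loop. Let $\mathcal G$ be a subloop of $V^N$ that contains the constants and is closed under $g\mapsto g\circ t$ for all unary polynomials $t$ of $\algN$. Call $c\in V$ \emph{visible} if $\mathcal G$ contains the map $x\mapsto\iv{x\notin H}\,c$ for some maximal ideal $H$ of $\algN$.

Then every $g\in\mathcal G$ with $g(0)=0$ takes its values in the subloop generated by the visible elements.
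\end{proposition}

\begin{proof}
Let $W$ be the subloop generated by the values of all such $g$. Suppose that the visible elements generate a proper subloop of $W$. By Lemma \ref{lem:character}, some surjective homomorphism $\pi\colon W\to\Z_q$ vanishes on them. Put $\mathcal G'=\mathcal G\cap W^N$ and $\mathcal F=\{\pi\circ g:g\in\mathcal G'\}$. Then $\mathcal F$ is a subspace of $\Z_q^N$ that is closed under substituting unary polynomials. It contains the constants and a non-constant function.

Choose an ideal $H$ of $\algN$ that is maximal with the property that some non-constant $f\in\mathcal F$ is constant on each coset of $H$. Let $P$ be the set of unary polynomial functions $t$ with $t(0)\in H$. It is a subloop of $N^N$, so $|P|$ is a power of $p$. For $x\in N$, the map $t\mapsto t(x)$ is a loop homomorphism from $P$ onto the ideal $H_x$ generated by $H\cup\{x\}$. Consequently,
\begin{equation} \label{eq:uniform}
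\text{as $t$ ranges over $P$, the value $t(x)+y$ is equidistributed on $H_x+y$.}
\end{equation}

\emph{Step 1: $H$ is a maximal ideal, and its indicator function $1_H$ lies in $\mathcal F$.} Since $p$ is invertible in $\Z_q$, we can take means over ideals and over $P$. Let $\bar f$ be the mean of $f$ over $N$. For an ideal $K\supsetneq H$, the function $y\mapsto|K|^{-1}\sum_{z\in K}f(z+y)$ belongs to $\mathcal F$ and is constant on the cosets of $K$. By the choice of $H$ it is constant, and hence equal to $\bar f$.

Pick $y$ with $f(y)\neq\bar f$. By \eqref{eq:uniform}, the function $x\mapsto|P|^{-1}\sum_{t\in P}f(t(x)+y)$ equals $f(y)$ on $H$ and $\bar f$ outside $H$. So $1_H\in\mathcal F$. Adding translates $1_H(x/y')$, we get $1_K\in\mathcal F$ for every ideal $K\supseteq H$. Therefore $H$ is a maximal ideal.

\emph{Step 2: lifting along a central series.} Let $\{0\}=Z_0\leq\cdots\leq Z_s=W$ be a central series. We claim that for $i=s,s-1,\ldots,0$ there is a $g\in\mathcal G'$ such that
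\begin{itemize}
\item $\pi\circ g=\kappa\,1_H$ for some $\kappa\neq 0$, and
\item $g(x)\equiv\iv{x\in H}\,g(0)$ modulo $Z_i$ for all $x\in N$.
\end{itemize}
For $i=s$ this is Step 1. Given such a $g$ for some $i>0$, fix $y\notin H$ and an order on $P$, and let
$$g^*(x)=\sum_{t\in P}g(t(x)+y).$$
Modulo $Z_{i-1}$ we can write $g(u)=\iv{u\in H}\,g(0)+z(u)$ with central elements $z(u)$. So, modulo $Z_{i-1}$, a sum $g(u_1)+\cdots+g(u_n)$ consists of one copy of $g(0)$ for each $u_j\in H$, plus $\sum_j z(u_j)$. It therefore depends only on the multiset of the $u_j$.

By \eqref{eq:uniform} and the maximality of $H$, the multiset in the definition of $g^*(x)$ is uniform on $H+y$ if $x\in H$, and uniform on $N$ otherwise. Hence, modulo $Z_{i-1}$, the map $g^*$ is constant on $H$ and constant on $N\setminus H$. Moreover $\pi\circ g^*$ is $0$ on $H$, and $\kappa|P|/|N:H|\neq 0$ on $N\setminus H$. Thus $x\mapsto g^*(x)/g^*(y)$ satisfies the claim for $i-1$.

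For $i=0$ we obtain $g(x)=\iv{x\in H}\,c$ with $\pi(c)\neq 0$. But $c/g(x)=\iv{x\notin H}\,c$, so $c$ is visible. This contradicts the choice of $\pi$.
\end{proof}

If $\algN$ has only one maximal ideal, then the visible elements form a subloop. In that case all the values in Proposition \ref{prop:averaging} are themselves visible.

\begin{definition}
A \emph{register} of characteristic $p$ is a pair $(N,\chi)$, where $N$ is a subloop of $U_p$ and $\chi\colon N\to\Z_p$ is a surjective homomorphism. The register $(N_\gamma,\chi_\gamma)$ of a node $\gamma$ consists of the subloop generated by $a_\gamma$ and the homomorphism with $\chi_\gamma(a_\gamma)=1$.
\end{definition}

\begin{corollary} \label{cor:gate}
Let $\gamma_1,\ldots,\gamma_r$ be nodes whose characteristics differ from the prime $q$, and let $c\in U_q\cap[\gamma_1,\ldots,\gamma_r]$. Then there is a polynomial $g$ such that, for all $\bar x\in N_{\gamma_1}\times\cdots\times N_{\gamma_r}$,
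$$g(\bar x)=\iv{\chi_{\gamma_j}(x_j)\neq 0\text{ for all }j}\,c.$$
\end{corollary}

\begin{proof}
The values $t(a_{\gamma_1},\ldots,a_{\gamma_r})$ of the $0$-absorbing polynomials $t$ form an ideal. Every element of $\gamma_j$ is the image of $a_{\gamma_j}$ under a unary polynomial that fixes $0$, so this ideal is $[\gamma_1,\ldots,\gamma_r]$. Choose $t$ with value $c$. After composing with $e_q$ we may assume that $t$ takes its values in $U_q$.

Apply Proposition \ref{prop:averaging} with the following data. The algebra $\algN$ is the loop $N_{\gamma_1}$, whose only maximal ideal is $\ker\chi_{\gamma_1}$. The $q$-loop $V$ consists of the restrictions of $U_q$-valued polynomials to $\prod_{j\neq 1}N_{\gamma_j}$. The set $\mathcal G$ consists of the maps $x\mapsto s(x,\cdot)$, for $U_q$-valued $r$-ary polynomials $s$.

As $t(0,\cdot)=0$, the element $t(a_{\gamma_1},\cdot)$ is visible. So some $U_q$-valued polynomial agrees on $\prod_jN_{\gamma_j}$ with
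$$\iv{\chi_{\gamma_1}(x_1)\neq 0}\,t(a_{\gamma_1},x_2,\ldots,x_r).$$
On this set it still vanishes whenever an argument is $0$. Hence we can treat $x_2,\ldots,x_r$ in the same way.
\end{proof}

\section{Counting along words} \label{sec:words}

This section does not involve $\algA$. A \emph{word} is a finite sequence of primes, $\varepsilon$ is the empty word, and $|u|_p$ is the number of occurrences of $p$ in $u$. If $|u|_p\geq i\geq 1$, then $u/p^i$ is the part of $u$ after the $i$-th occurrence of $p$. For a set of words $\sigma$ let $\sigma/p^i=\{u/p^i:u\in\sigma,\ |u|_p\geq i\}$.

\begin{definition} \label{def:value}
The \emph{value} of a finite non-empty set of words $\sigma$ is defined recursively. We put $v(\{\varepsilon\})=0$, and otherwise
$$v(\sigma)=\max_{\mu}\Bigl(\sum_p\mu_p+\min_{p:\,\mu_p>0}v(\sigma/p^{\mu_p})\Bigr),$$
where $\mu$ ranges over the non-zero families of integers with $0\leq\mu_p\leq\max_{u\in\sigma}|u|_p$.
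\end{definition}

Taking every $\mu_p$ as large as possible gives
\begin{equation} \label{eq:value}
v(\sigma)\geq\sum_p\max_{u\in\sigma}|u|_p.
\end{equation}
The inequality can be strict: $\{(2,3),(3,2)\}$ has value $3$.

Let $M\geq 2$ be an integer parameter, and let $M_p$ be the least power of $p$ that exceeds $M$. We consider $\{0,1\}$-valued functions of Boolean inputs $b_1,b_2,\ldots$. Implied constants may depend on the words involved, but not on $M$.

\begin{definition}
An \emph{$\varepsilon$-function} is a Boolean function that depends on $O(\log M)$ inputs. For a word $u$ and a prime $q$, a \emph{$uq$-function} is a Boolean function given by a polynomial over $\Z_q$ of degree $O(M)$ in $M^{O(1)}$ many $u$-functions.
\end{definition}

Such a polynomial has $2^{O(M\log M)}$ monomials. Every $u$-function is a $uq$-function, and a Boolean combination of boundedly many $u$-functions is a $u$-function. All polynomials in this section can be written down in time $2^{O(M\log M)}$.

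\begin{lemma} \label{lem:counting}
Let $y_1,\ldots,y_n$ be $w$-functions, where $n\leq M^{O(1)}$, and let $u=q_1\cdots q_t$ be a non-empty word. Then every Boolean function of the residue of $y_1+\cdots+y_n$ modulo $M_{q_1}\cdots M_{q_t}$ is a $wu$-function.
\end{lemma}

\begin{proof}
We use a fact from \cite{BBR}. Let $Q$ be a power of $q$, let $0\leq d<Q$, and let $s$ be a sum of bits. By Lucas' theorem,
$$\iv{s\equiv d\bmod Q}\equiv\binom{s+Q-1-d}{Q-1}\pmod q.$$
The right side is an integer combination of the elementary symmetric polynomials $\binom sj$ with $j<Q$. So it is a polynomial of degree less than $Q$ in the bits.

Define carry bits by $y_i^0=y_i$ and
$$y_i^{j}=y_i^{j-1}\cdot\iv{M_{q_j}\text{ divides }y_1^{j-1}+\cdots+y_i^{j-1}}\qquad(1\leq j\leq t).$$
By induction, $y_i^j$ is a $wq_1\cdots q_j$-function. The sums $s_j=\sum_iy_i^j$ satisfy $s_j=\lfloor s_{j-1}/M_{q_j}\rfloor$. So the numbers $d_j=s_{j-1}\bmod M_{q_j}$ are the digits of the residue in question, in a mixed radix.

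Each $\iv{d_j=d}$ is a $wq_1\cdots q_j$-function, and hence a $wu$-function. A Boolean function of the digits is a sum of $M^{O(1)}$ products of $t$ such indicators.
\end{proof}

The next proposition combines these counters with an idea from \cite{IKK-modular}: the tests that belong to different primes can be processed separately.

\begin{proposition} \label{prop:or}
Let $\sigma$ be a finite non-empty set of words, and let $1\leq n\leq M^{v(\sigma)}$. There are functions $\Phi_u\colon\{0,1\}^n\to\{0,1\}$, for $u\in\sigma$, such that
\begin{enumerate}
\item $y_1\lor\cdots\lor y_n=\bigvee_{u\in\sigma}\Phi_u(\bar y)$ for all $\bar y\in\{0,1\}^n$;
\item for every word $w$, substituting $w$-functions into $\Phi_u$ gives a $wu$-function.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the maximal length of a word in $\sigma$. If $\sigma=\{\varepsilon\}$, then $n=1$ and we put $\Phi_\varepsilon(y_1)=y_1$.

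Otherwise let $\mu$ attain the maximum in Definition \ref{def:value}, and put $|\mu|=\sum_p\mu_p$. In what follows, $p$ ranges over the primes with $\mu_p>0$. Split $\{1,\ldots,n\}$ into at most $M^{v(\sigma)-|\mu|}$ blocks $B$ of size at most $M^{|\mu|}$, and let
$$z^p_B=\iv{M_p^{\mu_p}\text{ does not divide }\textstyle\sum_{i\in B}y_i}.$$
The moduli $M_p^{\mu_p}$ are coprime, and their product exceeds $|B|$. Hence $\bigvee_{i\in B}y_i=\bigvee_pz_B^p$.

For each $p$ there are at most $M^{v(\sigma/p^{\mu_p})}$ blocks. So the induction hypothesis provides functions $\Phi^p_{u'}$, for $u'\in\sigma/p^{\mu_p}$, with $\bigvee_Bz_B^p=\bigvee_{u'}\Phi^p_{u'}(\bar z^p)$. Define
$$\Phi_u(\bar y)=\bigvee_{p:\,|u|_p\geq\mu_p}\Phi^p_{u/p^{\mu_p}}(\bar z^p),$$
where an empty disjunction is $0$. Then (1) holds.

For (2), consider one term of this disjunction, and write $u=u_0u'$ with $u'=u/p^{\mu_p}$. Since $|u_0|_p=\mu_p$, Lemma \ref{lem:counting} shows that the $z^p_B$ are $wu_0$-functions. By induction, $\Phi^p_{u'}(\bar z^p)$ is a $wu$-function.
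\end{proof}

\section{The exponents} \label{sec:exponents}

\subsection{Definition}
The variables of an equation range over all of $A$, and all counters have to read the same input. This is captured by the notion of a source.

For a register $(N,\chi)$, let $C(N,\chi)$ be the set of all $c\in A$ such that some polynomial agrees on $N$ with $x\mapsto\iv{\chi(x)\neq 0}\,c$. This set is closed under the polynomials that fix $0$, so it is an ideal.

\begin{definition} \label{def:exponents}
A \emph{source} is a register $s=(N_s,\chi_s)$ for which there is a unary polynomial $\iota\colon A\to N_s$ with $\iota(0)=0$ and $\chi_s\circ\iota\not\equiv 0$. We add $s$ as a vertex to the graph of nodes, with an edge $s\to\gamma$ if $\gamma\subseteq C(s)$ and the characteristics of $s$ and $\gamma$ differ. The \emph{word} of a path $s\to\gamma_1\to\cdots\to\gamma_t$, where $t\geq 0$, is the sequence of the characteristics of $\gamma_1,\ldots,\gamma_t$.

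An \emph{output} is a pair $(\Gamma,q)$ of a non-empty set of vertices $\Gamma$ and a prime $q$ different from their characteristics, such that either
\begin{itemize}
\item $\Gamma=\{\gamma_1,\ldots,\gamma_r\}$ consists of nodes, and $q$ divides the size of $[\gamma_1,\ldots,\gamma_r]$, or
\item $\Gamma=\{s\}$, and $q$ divides the size of $C(s)$.
\end{itemize}
For a non-empty set $T$ of outputs, let $\sigma(s,T)$ be the set of all words $uq$, where $(\Gamma,q)\in T$ and $u$ is the word of a path from $s$ to a member of $\Gamma$.

We let $\esat(\algA)$ be the maximum of $v(\sigma(s,T))$ over all sources $s$ and all sets $T$ of outputs with pairwise distinct primes. We let $\eeqv(\algA)$ be the same maximum, restricted to $|T|=1$. Empty sets of words and empty maxima count as $0$.
\end{definition}

Our results hold for every choice of $0$, $+$ and the $e_p$ in this definition. Note that if $\beta\to\gamma$ is an edge and $\gamma$ has characteristic $q$, then $(\{\beta\},q)$ is an output. So \eqref{eq:value} has two consequences:
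\begin{itemize}
\item[(E1)] $\eeqv(\algA)$ is at least the length of the word of any path from a source.
\item[(E2)] $\esat(\algA)\geq\sum_q\max_u|u|_q$, where $u$ ranges over the words of the paths from one source.
\end{itemize}
For (E2), choose for each prime $q$ that occurs a path with the largest number of letters $q$, cut it off after the last of them, and put the output given by its last edge into $T$.

\subsection{Estimates}
For an ideal $J$ and $N=U_p\cap J$, let $\algA|_N$ be the algebra on $N$ whose operations are the restrictions of the polynomials that preserve $N$. (Its signature is infinite, which is harmless in Proposition \ref{prop:averaging}.) We will apply that proposition to $\algN=\algA|_N$, to $V=U_q$, and to the set $\mathcal G$ of restrictions of $U_q$-valued unary polynomials.

\begin{observation} \label{obs:visible}
Suppose that $c$ is visible, as witnessed by $g(x)=\iv{x\notin H}\,c$, and that the surjective homomorphism $\chi\colon N\to\Z_p$ vanishes on $H$. Then $c\in C(N,\chi)$. Indeed, $c/g(x)=\iv{x\in H}\,c$. Composing with translations of the loop $N$, we get the analogous polynomial for every coset of $H$. It remains to add these over the cosets outside $\ker\chi$.
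\end{observation}

\begin{lemma} \label{lem:fitting}
If $\algA$ has Fitting length $k\geq 2$, then $\esat(\algA)\geq\eeqv(\algA)\geq k-1$.
\end{lemma}

\begin{proof}
The first inequality holds by definition. Some node is not contained in $F_{k-1}$. So by Corollary \ref{cor:sylow}(3) there is an edge $\beta\to\gamma$ with $\gamma\not\subseteq F_{k-2}$. Let $p$ and $q$ be the characteristics of $\beta$ and $\gamma$. Then $a_\gamma=g(a_\beta)$ for a $U_q$-valued polynomial $g$ with $g(0)=0$.

By Proposition \ref{prop:averaging} for $N=U_p$, the element $a_\gamma$ lies in the subloop generated by the visible elements. So some visible $c\in U_q$ lies outside $F_{k-2}$. By Lemma \ref{lem:character} and Observation \ref{obs:visible}, we have $c\in C(s)$ for a register $s=(U_p,\chi)$. It is a source, with $\iota=e_p$.

By Corollary \ref{cor:sylow}(1) and Lemma \ref{lem:nodes}, the ideal $C(s)$ contains a node $\delta\not\subseteq F_{k-2}$ of characteristic $q$. Then $s\to\delta$, and a path with $k-1$ nodes starts at $\delta$. Now apply (E1).
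\end{proof}

\begin{lemma} \label{lem:supplement}
Let $K$ be a maximal ideal, and suppose that there is a least ideal $\beta$ that is not contained in $K$. Then $\beta$ is a node, and there is a source $s$ such that $\beta\to\gamma$ implies $s\to\gamma$.
\end{lemma}

\begin{proof}
Every ideal properly contained in $\beta$ lies in $K$. So $\beta$ is a node with $\beta^-=\beta\cap K$. Let $p$ be its characteristic, and put $a=a_\beta$. Among the unary polynomials that fix $0$ and $a$, choose $f$ with an image of least size. Passing to an iterate, we may assume that $f$ is idempotent.

We claim that $f(A)\subseteq\beta$. Suppose that $y\in f(A)\setminus\beta$. As $K+\beta=A$, there is an $x$ that is congruent to $y$ modulo $\beta$ and to $a$ modulo $K$. Replacing $x$ by $f(x)$, we may assume that $x\in f(A)$.

Every element outside $K$ generates an ideal that contains $a$. So there is a polynomial $g$ with $g(0)=0$ and $g(x)=a$. Then $g(a)\equiv a$ modulo $K$, so there is also a polynomial $g'$ with $g'(0)=0$ and $g'(g(a))=a$. The polynomial $fg'g$ maps $(f(A)\cap\beta)\cup\{x\}$ into the smaller set $f(A)\cap\beta$. Hence $fg'gf$ fixes $0$ and $a$ and has a smaller image than $f$. This contradiction proves the claim.

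Let $N=U_p\cap\beta$ and $H=U_p\cap\beta^-$. By Lemma \ref{lem:sylow}(2), $N/H\cong\beta/\beta^-$ is elementary Abelian. So there is a homomorphism $\chi\colon N\to\Z_p$ that vanishes on $H$ and has $\chi(a)=1$. Then $s=(N,\chi)$ is a source, with $\iota=e_p\circ f$.

Every $x\in N\setminus H$ generates the ideal $\beta$. Thus each element of $N$ has the form $e_p(g(x))$ with $g(0)=0$, and $H$ is the only maximal ideal of $\algA|_N$. Now let $\beta\to\gamma$, where $\gamma$ has characteristic $q$. Then $a_\gamma=g(a)$ for a $U_q$-valued polynomial with $g(0)=0$. So $a_\gamma$ is visible, and $\gamma\subseteq C(s)$ by Observation \ref{obs:visible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plength}]
Fix a prime $q$. For a node $\gamma$, let $n_q(\gamma)$ be the largest number of nodes of characteristic $q$ on a path that starts at $\gamma$. If $\delta\subseteq\gamma$, then a path from $\delta$ gives one from $\gamma$, by putting $\gamma$ in front of $\delta$ or in its place. Hence $n_q$ is monotone, and so is
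$$\rho(\gamma)=2n_q(\gamma)-\iv{\gamma\text{ has characteristic }q}.$$

We first show that $l_q(\beta)\leq n_q(\beta)$ for every node $\beta$. Let $D_j$ be the sum of the nodes $\gamma\subseteq\beta$ with $\rho(\gamma)\leq j$. Then $D_{-1}=\{0\}$ and $D_{2n_q(\beta)}=\beta$. If $\gamma\subseteq\beta$ and $\rho(\gamma)=j$, then every node $\delta\subseteq\gamma$ with $\delta\not\subseteq D_{j-1}$ has $\rho(\delta)=j$. By Lemma \ref{lem:nodes}, the index $|D_{j-1}+\gamma:D_{j-1}|$ is a power of $q$ for odd $j$, and prime to $q$ for even $j$. The same follows for $|D_j:D_{j-1}|$, which gives the inequality.

Next, for every maximal ideal $K$ there is a least ideal $\beta_K\not\subseteq K$, and every node is contained in some $\beta_K$. If $K$ is unique, this holds with $\beta_K=A$. In the distributive case, the ideals $I$ with $I+K=A$ are closed under intersection, so $\beta_K$ exists. The sum of the $\beta_K$ lies in no maximal ideal and therefore equals $A$. By distributivity, every node lies in one of the summands.

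It follows that $\tau(\algA)\leq\sum_qn_q(\beta_K)$ for some $K$. By Lemma \ref{lem:supplement}, there is a source that can replace $\beta_K$ at the start of every path. This lowers the count by one for the characteristic of $\beta_K$, and does not affect the other primes. So (E2) gives $\esat(\algA)\geq\tau(\algA)-1$.
\end{proof}

\begin{example} \label{ex:chains}
Let $k\geq 3$ and $r\geq 1$. Take a direct product of cyclic groups with a top coordinate $\Z_2$, a bottom coordinate $\Z_2$, and $r$ chains of $k-2$ coordinates in between. Each chain alternates between two odd primes that occur in no other chain. Let $\epsilon_j$ be the unit vector of coordinate $j$.

We add the unary operation $x\mapsto\iv{x_i\neq 0}\,\epsilon_j$ whenever $j$ is the successor of $i$ in a chain, or $i$ is the top and $j$ begins a chain. We also add the operation $f$ that returns the bottom unit vector if the last coordinates of all chains are non-zero, and $0$ otherwise. The resulting algebra is built from extensions of the form \eqref{eq:wreath}, so it is nilpotent.

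The coordinates from $j$ downwards span an ideal. It is generated by each of its elements with $x_j\neq 0$, and so it is a node. In particular there is a unique maximal ideal, and the Fitting length is $k$.

Let $m_i$ be an integer such that multiplication by $m_i$ is the projection onto the Sylow subgroup for the last prime of chain $i$. Then $f(m_1x_1+\cdots+m_rx_r)$ is $0$-absorbing. It shows that the last nodes of the chains form an output for the prime $2$. By Lemma \ref{lem:supplement} and \eqref{eq:value}, $\eeqv\geq r(k-2)+1$.

There are $r(k-2)+2$ coordinates, so $h(\algA)\leq r(k-2)+2$. By Proposition \ref{prop:upper} below, the exponent $r(k-2)+1$ is matched by randomized algorithms for both $\CSAT$ and $\CEQV$ if Conjecture \ref{conj} holds.
\end{example}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We need a well-known fact; compare \cite[Lemma 3.1]{IKK-examples}.

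\begin{lemma} \label{lem:linear}
Let $p\neq q$ be primes. Every function $\Z_p^d\to\Z_q$ is a sum of $2^{O(d)}$ functions $\iv{\lambda(\bar x)\neq 0}$ with affine forms $\lambda$. Such a sum can be found in time $2^{O(d)}$.
\end{lemma}

\begin{proof}
Over $\Z_q$ we have
$$\iv{\bar x=0}=p^{-d}\sum_{\xi\in\Z_p^d}\bigl(\iv{\xi\cdot\bar x\neq 1}-\iv{\xi\cdot\bar x\neq 0}\bigr).$$
Every function is a linear combination of translates of this one. Coefficients can be replaced by repetitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequalities between the exponents are Lemma \ref{lem:fitting}. For the lower bounds, fix a source $s$ with its polynomial $\iota$, and a set $T$ of outputs with distinct primes. Let $\sigma=\sigma(s,T)$ and assume that $e=v(\sigma)\geq 2$.

Let $\varphi(\bar b)$ be a 3-CNF formula with $m$ clauses. Let $M\geq 2$ be least with $M^e\lfloor\log_2M\rfloor\geq m$, and put $L=M\log M$. Split the clauses into at most $M^e$ groups of size at most $\log_2M$. Let $y_i(\bar b)$ indicate that some clause in group $i$ is false; this is an $\varepsilon$-function. Proposition \ref{prop:or} yields $u$-functions $f_u=\Phi_u(\bar y)$ such that
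\begin{equation} \label{eq:tests}
\bar b\text{ satisfies }\varphi\iff f_u(\bar b)=0\text{ for all }u\in\sigma.
\end{equation}

For each Boolean variable $b_i$ we take a variable $x_i$ over $A$, and we put $b_i=\iv{\chi_s(\iota(x_i))\neq 0}$. Every Boolean assignment arises in this way.

Call a polynomial of $\algA$ \emph{short} if it can be written down as a term in time $2^{O(L)}$. A $\oplus$-sum of $2^{O(L)}$ short polynomials is short if we bracket it as a balanced tree. Indeed, the tree has depth $O(L)$, and $\oplus$ is given by a fixed term. All $\oplus$-sums below are bracketed in this way.

\medskip
\textbf{Claim.} Let $u$ be the word of a path from $s$ to a vertex $\gamma$, let $q$ be a prime different from the characteristic $p$ of $\gamma$, and let $f$ be a $uq$-function. Then there are $2^{O(L)}$ short polynomials $t_j(\bar x)$ with values in $N_\gamma$ such that
$$f(\bar b)\equiv\sum_j\iv{\chi_\gamma(t_j(\bar x))\neq 0}\pmod q.$$

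We prove the claim by induction on the length of the path. First we show that each of the $2^{O(L)}$ monomials of $f$ is a function of $\chi_\gamma(r_1),\ldots,\chi_\gamma(r_d)$, for $d=O(L)$ short polynomials $r_i$ with values in $N_\gamma$.

If $\gamma=s$, a monomial is a product of $O(M)$ many $\varepsilon$-functions. It thus depends on $O(L)$ inputs, and we take the corresponding polynomials $\iota(x_i)$.

Otherwise let $\beta\to\gamma$ be the last edge of the path. There is a polynomial $g$ with $g(x)=\iv{\chi_\beta(x)\neq 0}\,a_\gamma$ on $N_\beta$. This follows from Corollary \ref{cor:gate} if $\beta$ is a node, and from the definition of $C(s)$ if $\beta=s$. A monomial is a product of $O(M)$ many $u$-functions $f'$. By induction, $f'\equiv\sum_j\iv{\chi_\beta(t'_j)\neq 0}$ modulo $p$. So $r=\bigoplus_jg(t'_j)$ is short, has values in $N_\gamma$, and satisfies $\chi_\gamma(r)=f'$.

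In both cases we now apply Lemma \ref{lem:linear} to each monomial. An affine form in the $\chi_\gamma(r_i)$ equals $\chi_\gamma(t)$, where $t$ is a $\oplus$-sum of a constant and at most $p-1$ copies of each $r_i$. This proves the claim.

\medskip
Next fix $(\Gamma,q)\in T$. Let $J$ be the commutator of the nodes in $\Gamma$, or $J=C(s)$ if $\Gamma=\{s\}$. By Corollary \ref{cor:sylow}(1), $U_q\cap J$ is a non-trivial $q$-loop. Its centre contains an element $c_q$ that generates a group of order $q$. By Corollary \ref{cor:gate}, or by the definition of $C(s)$, there is a polynomial $g_q$ such that on $\prod_{\gamma\in\Gamma}N_\gamma$ we have
$$g_q\bigl((x_\gamma)_{\gamma\in\Gamma}\bigr)=\iv{\chi_\gamma(x_\gamma)\neq 0\text{ for all }\gamma\in\Gamma}\,c_q.$$

Let $\psi_q=1-\prod_u(1-f_u)$, where $u$ ranges over the words in $\sigma$ that end in $q$. Each such word comes from a path to a member of $\Gamma$, so the claim applies to every factor. We multiply out. By Lemma \ref{lem:linear}, a product of boundedly many indicators that belong to the same vertex, including the empty product, is a sum of boundedly many such indicators. Hence
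$$\psi_q\equiv\sum_j\prod_{\gamma\in\Gamma}\iv{\chi_\gamma(t_{j,\gamma})\neq 0}\pmod q,$$
with $2^{O(L)}$ summands and short polynomials $t_{j,\gamma}$ with values in $N_\gamma$. The polynomial
$$z_q(\bar x)=\bigoplus_jg_q\bigl((t_{j,\gamma}(\bar x))_{\gamma\in\Gamma}\bigr)$$
is short. The sum is evaluated in the group generated by $c_q$, so $z_q(\bar x)=\psi_q(\bar b)\,c_q$.

By \eqref{eq:tests} and Corollary \ref{cor:sylow}(2), $\varphi$ is satisfiable if and only if the equation $\sum_qz_q(\bar x)=0$ has a solution. If $T$ consists of a single output, then $\varphi$ is unsatisfiable if and only if $z_q(\bar x)=c_q$ holds identically.

These instances have length $n\leq 2^{O(L)}$. Since $e\geq 2$, they are constructed in time $2^{O(L)}=2^{o(m)}$. Moreover,
$$\frac{L^e}{(\log L)^{e-1}}=\Theta(M^e\log M)=\Theta(m).$$
So an algorithm with running time \eqref{eq:bound} would decide 3-SAT in time $2^{o(m)}$, contradicting ETH.
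\end{proof}

The reduction is deterministic. Under the randomized ETH it therefore gives the same bound for randomized algorithms.

\section{Proof of Corollary \ref{cor:main}} \label{sec:upper}

Lower bounds for conjunctions are known to give sampling algorithms \cite{IKK-intermediate,IKK-modular}. We apply this principle to one node at a time.

\begin{proposition} \label{prop:upper}
Let $\algA$ be a finite nilpotent Mal'tsev algebra, and let $h\geq\max(2,h(\algA))$. If Conjecture \ref{conj} holds for $h$, then $\CSAT(\algA)$ and $\CEQV(\algA)$ can be solved with one-sided error in randomized time $2^{O((\log n)^{h-1})}$.
\end{proposition}

\begin{proof}
Consider an equation of size $n$ in $\nu\leq n$ variables. Let $S\subseteq A^\nu$ be the set of its solutions, or the set of its non-solutions. It suffices to show that a non-empty $S$ has density $2^{-O((\log n)^{h-1})}$, because random sampling then finds an element of $S$.

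A \emph{$d$-box} is a product of $d$ sets of size two and some singletons. Let $\beta$ be a node, and consider a $d$-box that lies in a product of cosets of $\beta$. We parametrize it by $d$ bits. On the box, all gates are constant modulo $\beta$. Take a chain from $\{0\}$ to $\beta$ with at most $h$ steps of prime power index, and refine it into covering pairs.

Let $I\prec J$ be one of these pairs, of characteristic $p$. By \eqref{eq:wreath}, the $J/I$-coordinate of each gate is a $\Z_p$-linear function of the $J/I$-coordinates of the inputs and of the values $\hat f(\bar u)$ at the gates, plus a constant. Each value $\hat f(\bar u)$ depends on the values modulo $J$ of boundedly many gates. So the indicator bits of all gate values modulo $I$ are polynomials of bounded degree over $\Z_p$, in the $d$ input bits and the indicator bits of the gate values modulo $J$.

Composing consecutive steps with the same prime keeps the degree bounded. Thus membership in $S$ is computed on the box by an $h$-layered circuit of size $O(n)$. If the box contains exactly one point of $S$, this circuit computes a conjunction, after we negate some inputs. Conjecture \ref{conj} then gives $d\leq D$ for an integer $D=O((\log n)^{h-1})$.

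We now use a combinatorial fact. Let $S'$ be a non-empty subset of a product of $\nu$ sets of size $b$, such that no $d$-box with $d>D$ contains exactly one point of $S'$. Then $|S'|\geq b^{\nu-D}$. To see this, split $S'$ according to the last coordinate and use induction on $\nu$. If all $b$ slices are non-empty, each has at least $b^{\nu-1-D}$ points. If some slice is empty, then a non-empty slice satisfies the hypothesis for $D-1$, and so has at least $b^{\nu-D}$ points.

Hence $S$ has density at least $\delta=|A|^{-D}$ in every product of cosets of a node that it meets. Write $A=\beta_1+\cdots+\beta_r$ with nodes $\beta_i$. Start at $\bar x_0\in S$, and choose $\bar x_i$ uniformly among the tuples that are congruent to $\bar x_{i-1}$ modulo $\beta_i$. Then $\bar x_r\in S$ with probability at least $\delta^r$.

Inside a coset of $I+J$, every coset of $I$ meets every coset of $J$ in exactly $|I\cap J|$ points. By induction, $\bar x_i$ is therefore uniform on a product of cosets of $\beta_1+\cdots+\beta_i$. So $\bar x_r$ is uniform on $A^\nu$, and $S$ has density at least $\delta^r$.
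\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $\tau(\algA)\geq 3$. Then $\algA$ has Fitting length at least $2$, since otherwise all nodes would have prime power size, by Corollary \ref{cor:sylow}(3) and Lemma \ref{lem:nodes}. So the lower bounds in (1) and (2) follow from Theorems \ref{thm:main} and \ref{thm:plength}. The upper bound in (2) is Proposition \ref{prop:upper}.

Suppose that $\tau(\algA)\leq 2$, and let $\beta$ be a node of characteristic $p$. Either $|\beta|$ is a power of $p$, or it has exactly one further prime divisor $q$ and $l_p(\beta)=1$. In the second case, take a chain that witnesses $l_p(\beta)=1$. Its step of $p$-power index is the top step, because every ideal properly contained in $\beta$ lies in $\beta^-$. So $h(\beta)\leq 2$ in both cases.

CDH implies Conjecture \ref{conj} for $h=2$. If $p_1\neq p_2$, Lemma \ref{lem:linear} makes the output gate linear at polynomial cost. If $p_1=p_2$, the circuit computes a polynomial of bounded degree, which cannot be a long conjunction. So Proposition \ref{prop:upper} shows that $\CSAT(\algA)$ is in RP.

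For the last statement, it suffices to find below every node $\beta$ a chain whose indices are powers of distinct primes. A Sylow tower gives one by intersection with $\beta$. In Fitting length $2$ there is no path with three nodes. So by Lemma \ref{lem:nodes} every $\gamma$ with $\beta\to\gamma$ has prime power size. We add up these nodes one characteristic at a time. By the same lemma, the index of the total sum in $\beta$ is a power of the characteristic of $\beta$.
\end{proof}

\section{Discussion} \label{sec:discussion}

One would like to know the exact exponent for every nilpotent Mal'tsev algebra, at least under the randomized ETH and Conjecture \ref{conj}. We have not achieved this. For $\CSAT$ our results place it between $\esat(\algA)$ and $h(\algA)-1$, provided that $\esat(\algA)\geq 2$. We see two obstacles to closing the gap.

The first one concerns words. The upper bound arranges all chains below a node in a single sequence of primes, and so it pays for a common supersequence of their words. The lower bound only obtains their value. For $\{(2,3),(3,2),(5)\}$ the value is $3$, while a shortest common supersequence has length $4$. We do not know whether Proposition \ref{prop:or} holds for this set with $n=M^4$.

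The second one concerns sources. Theorem \ref{thm:plength} needs some assumption on the congruence lattice. Let $\algD_q$ be the group $\Z_2\times\Z_q$ expanded by the operation $(x,y)\mapsto(0,\iv{x\neq 0})$. In $\algD_3\times\algD_5$ the element $((1,0),(1,0))$ generates a node of size $30$, so $\tau\geq 3$. Nevertheless $\CSAT(\algD_3\times\algD_5)$ is in P, since this is true for both factors \cite{IKK-examples}. Here the primes $3$ and $5$ read independent inputs.

Independence can also be weaker than this. Suppose that three odd primes read $x$, $y$ and $x+y$ from a top factor $\Z_2^2$. Any two of them then read independent inputs, but the three together do not. We do not know whether $\CSAT$ is tractable in this case. A classification of $\CSAT$ for all nilpotent Mal'tsev algebras will have to decide it.

\end{document}
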